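\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}

\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\R{\mathbb R}
\def\M{\mathscr M_\infty}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[A short proof of the large intersection property]{A short proof of the large intersection property for limsup sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Li and Yang proved that if a limsup set of balls has full measure in a compact Ahlfors regular space, and the balls are replaced by open subsets satisfying an energy bound, then the new limsup set has the large intersection property. We derive this theorem from the Cauchy--Schwarz inequality, the $5r$-covering lemma and Baire's theorem. The point is that closed sets which cover the new limsup set, and have a finite Hausdorff sum, must cover almost every point of the space. The proof constructs no Cantor set or mass distribution, and uses no property of the large intersection classes beyond their definition.
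\end{abstract}

\maketitle

\section{Introduction}

Falconer's class $\G^t(\R^d)$, defined in \cite{fal}, consists of the $G_\delta$ sets for which every countable intersection of similar copies has Hausdorff dimension at least $t$. In 2004, Bugeaud \cite{bu} gave a version for gauge functions. Negreira and Sequeira \cite{ns} later carried the theory to metric spaces with a doubling measure, where the class is defined by an identity between net contents.

The main examples are limsup sets. For those generated by balls, the large intersection property was studied by Aubry and Jaffard \cite{aj} and Durand \cite{du}, and Hausdorff measures are governed by the Mass Transference Principle of Beresnevich and Velani \cite{bv}. Koivusalo and Rams \cite{kr} obtained a dimension bound when the balls are shrunk to arbitrary open sets. Persson \cite{per} proved the large intersection property for such sets on the torus under an energy condition. In 2022, Hu, Li and Yang \cite{hly} extended Persson's theorem to metric spaces. Our purpose is to give a short proof of their result.

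\begin{dfn}
Let $0<s<\infty$. A metric space $(X,\rho)$ with a Borel probability measure $\mu$ is Ahlfors $s$-regular if, for some $C\ge1$, its open balls satisfy
\begin{equation}\label{ar}
C^{-1}r^s\le\mu(B(x,r))\le Cr^s\qquad(x\in X,\ 0<r\le\diam X).
\end{equation}
\end{dfn}

\begin{dfn}
For $t\ge0$, the $t$-energy of a Borel set $U\subset X$ is
\[I_t(\mu,U)=\int_U\int_U\rho(x,y)^{-t}\,d\mu(x)\,d\mu(y).\]
\end{dfn}

The class $\G^\lambda(X)$ in the next statement is recalled in Definition \ref{lip}.

\begin{thm}[{\cite[Theorem 1.1]{hly}}]\label{main}
In a compact Ahlfors $s$-regular space $(X,\rho,\mu)$, consider balls $B_n$ such that $\diam B_n\to0$ and $\mu(\limsup_n B_n)=1$, and nonempty open sets $E_n\subset B_n$. Put
\[F=\limsup_{n\to\infty}E_n,\qquad
\lambda=\sup\Big\{t\ge0\colon\sup_{n\ge1}\frac{I_t(\mu,E_n)\mu(B_n)}{\mu(E_n)^2}<\infty\Big\}.\]
Then $F\in\G^\lambda(X)$.
\end{thm}

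We deduce it from the following statement about covers of $F$. Although $F$ may be a null set, it cannot be covered economically without covering almost everything.

\begin{thm}\label{cover}
In the setting of Theorem \ref{main}, let $0<t\le s$ and $M<\infty$ satisfy
\begin{equation}\label{energy}
I_t(\mu,E_n)\mu(B_n)\le M\mu(E_n)^2\qquad(n\ge1).
\end{equation}
Let $V$ be open, and let $U_1,U_2,\dots$ be closed sets with
\[V\cap F\subset\bigcup_iU_i\qquad\text{and}\qquad\sum_i(\diam U_i)^t<\infty.\]
Then $\mu\big(V\setminus\bigcup_iU_i\big)=0$.
\end{thm}

\begin{cor}\label{haus}
In the setting of Theorem \ref{main}, if \eqref{energy} holds for some $t\in(0,s)$, then $\mathcal H^t(V\cap F)=\infty$ for every nonempty open set $V$. In particular, $\dim_{\rm H}F\ge\lambda$.
\end{cor}

The proofs in \cite{per,hly} construct a sequence of measures, estimate their densities and energies, and reweight them by their potentials. They finish with two theorems about the classes: a content bound with a constant improves to an identity, and the classes are closed under countable intersections.

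Several authors have simplified mass transference arguments. Hussain and Simmons \cite{hs} reduced the Cantor construction to one general statement. Eriksson-Bique \cite{eb} passed from content bounds for unions to content bounds for limsup sets by iterating over levels of balls, while controlling the loss of constants. He \cite{he} treated Hausdorff measure and large intersections together, through a class defined by content bounds on balls; see also Ghosh and Nandi \cite{gn}. The papers \cite{eb,he} are the closest to ours. They allow general gauge functions and a weaker hypothesis on $E_n$, and Corollary \ref{haus} is already contained in \cite{he}. They give content bounds up to a constant, so the improvement to an identity is still needed to reach Theorem \ref{main}.

Our argument uses the fact that an energy bound does not see null sets. This allows us to apply Baire's theorem in the support of the part of $\mu$ that a given cover misses. A single covering estimate, applied to the tails of the cover, then gives a contradiction. The estimate is never iterated and its constant is irrelevant, so the exact identity for net contents comes out directly.

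The individual ingredients are not new. Inequality \eqref{cs} is the classical comparison of energy with Hausdorff content, noted in this context in \cite[Section 3]{per}. Selecting disjoint balls is common to the mass transference proofs mentioned above. Covers that ignore null sets underlie Daviaud's essential Hausdorff content \cite{dav}; see also the survey \cite{ad}. Discarding finitely many closed sets and estimating the tail is the device in the usual proof of Vitali's covering theorem, also used in \cite{hs}. The use of Baire's theorem in the support of a measure is classical, but we have not seen it applied to this problem.

Section 2 fixes the definitions and records an elementary fact about cubes. Section 3 contains the proofs, and Section 4 gives two applications.

\section{Preliminaries}

From now on $(X,\rho,\mu)$ is a compact Ahlfors $s$-regular space and $\Delta=\diam X$. After increasing $C$, the upper bound in \eqref{ar} holds for all $r>0$. Hence $\mu(U)\le C(\diam U)^s$ for every Borel set $U$. Finite covers are padded with empty sets, which have diameter $0$.

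\subsection{Generalized dyadic cubes in metric spaces}

The classes $\G^\lambda(X)$ are defined using the cubes of K\"aenm\"aki, Rajala and Suomala \cite[Theorem 2.1]{krs}. These form Borel partitions $\Q_0=\{X\},\Q_1,\Q_2,\dots$ of $X$, each refining the previous one. There are constants $0<b<1$ and $0<c_1<c_1'$ such that every $Q\in\Q_k$, $k\ge1$, contains a point $x_Q$ with
\[B_Q:=B(x_Q,c_1b^k)\subset Q\subset\{y\colon\rho(x_Q,y)\le c_1'b^k\}.\]
Write $\Q=\bigcup_{k\ge0}\Q_k$. The following facts are standard, and we include the proof.

\begin{lem}\label{cubes}
There is $\kappa>0$ such that $\mu(Q)\ge\kappa(\diam Q)^s$ for all $Q\in\Q$. Moreover, $\mu(\partial Q)=0$.
\end{lem}

\begin{proof}
Put $\kappa=C^{-1}(c_1/(2c_1'))^s$. For $R\in\Q_k$, $k\ge1$, the lower bound in \eqref{ar} at radius $\min\{c_1b^k,\Delta\}$ gives
\[\mu(B_R)\ge\kappa(\diam R)^s\ge\theta\mu(R),\qquad\theta=\kappa/C\in(0,1).\]
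Together with $\mu(X)\ge C^{-1}\Delta^s$, this proves the first claim.

Let $Q\in\Q_j$ and $k>j$. Each $R\in\Q_k$ lies in $Q$ or in its complement, so the open ball $B_R$ misses $\partial Q$. Thus $\mu(R\cap\partial Q)\le(1-\theta)\mu(R)$. Summing over the cubes $R\in\Q_k$ that meet $\partial Q$, we get
\[\mu(\partial Q)\le(1-\theta)\,\mu\{x\colon\dist(x,\partial Q)\le2c_1'b^k\}.\]
As $\partial Q$ is closed, letting $k\to\infty$ gives $\mu(\partial Q)\le(1-\theta)\mu(\partial Q)$.
\end{proof}

\subsection{Large intersection properties in metric spaces}

Since $\dim_{\rm H}X=s$, the definition in \cite{ns,hly} reads as follows.

\begin{dfn}\label{lip}
For $0<t\le s$ and $A\subset X$, set
\[\M^t(A)=\inf\Big\{\sum_i\mu(Q_i)^{t/s}\colon Q_i\in\Q,\ A\subset\bigcup_iQ_i\Big\}.\]
For $0\le\lambda\le s$, a $G_\delta$ set $A$ belongs to $\G^\lambda(X)$ if $\M^t(A\cap Q)=\M^t(Q)$ whenever $Q\in\Q$ and $0<t<\lambda$.
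\end{dfn}

\section{Proofs of Theorems \ref{main} and \ref{cover} and Corollary \ref{haus}}

We use two textbook results.
\begin{itemize}
\item \emph{The $5r$-covering lemma} \cite[Theorem 1.2]{hei}. Any family of balls in $X$ with bounded radii has a pairwise disjoint subfamily whose balls, with their radii multiplied by $5$, cover the union of the family.
\item \emph{Baire's theorem.} If countably many closed sets cover a nonempty compact metric space $K$, then one of them contains a nonempty relatively open subset of $K$.
\end{itemize}
In the setting of Theorem \ref{main}, write $B_n=B(x_n,r_n)$ and $G_m=\bigcup_{n\ge m}E_n$. The sets $G_m$ are open and $F=\bigcap_mG_m$. For a cover $\{U_i\}$ we write $d_i=\diam U_i$.

\begin{lem}\label{one}
Assume \eqref{energy}, with $0<t\le s$. There is a constant $c$ such that, whenever $W$ is open, $m\ge1$, and Borel sets $U_1,U_2,\dots$ cover $\mu$-almost all of $W\cap G_m$, we have
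\[\mu(W)\le c\sum_id_i^t.\]
\end{lem}

\begin{proof}
Let $\mathcal N=\{n\ge m\colon B_n\subset W,\ r_n\le\Delta\}$. Since $\diam B_n\to0$, the balls $B_n$, $n\in\mathcal N$, cover $W\cap\limsup_nB_n$, and hence almost all of $W$. For $n\in\mathcal N$, put
\[J_n=\{i\colon U_i\cap B_n\ne\varnothing\},\qquad S_n=\sum_{i\in J_n}d_i^t.\]
Up to a null set, $E_n$ is the disjoint union of the sets $P_i=(E_n\cap U_i)\setminus\bigcup_{j<i}U_j$, $i\in J_n$. We have $\mu(P_i)^2\le d_i^tI_t(\mu,P_i)$ because $\diam P_i\le d_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\mu(E_n)^2\le\Big(\sum_{i\in J_n}d_i^{t/2}I_t(\mu,P_i)^{1/2}\Big)^2\le S_nI_t(\mu,E_n).
\end{equation}
With \eqref{energy}, this gives $\mu(B_n)\le MS_n$.

Enlarge $B_n$ to the ball $D_n=B(x_n,R_n)$, where $R_n=r_n+\sup_{i\in J_n}d_i\le2\Delta$. It contains every $U_i$ with $i\in J_n$. Since $r_n^s\le CMS_n$ and $d_i^s\le\Delta^{s-t}S_n$ for $i\in J_n$, we have
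\[R_n^s\le c'S_n,\qquad c'=2^s(CM+\Delta^{s-t}).\]
The $5r$-covering lemma provides $\mathcal I\subset\mathcal N$ such that the balls $D_n$, $n\in\mathcal I$, are disjoint and the balls $B(x_n,5R_n)$, $n\in\mathcal I$, cover almost all of $W$. The index sets $J_n$, $n\in\mathcal I$, are then disjoint too. Therefore
\[\mu(W)\le5^sC\sum_{n\in\mathcal I}R_n^s\le5^sCc'\sum_{n\in\mathcal I}S_n\le5^sCc'\sum_id_i^t.\qedhere\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{cover}]
Let $A=V\setminus\bigcup_iU_i$ and suppose that $\mu(A)>0$. Let $K$ be the support of the restriction of $\mu$ to $A$. Thus $K$ is nonempty and compact, $\mu(A\setminus K)=0$, and $\mu(W\cap A)>0$ for every open set $W$ that meets $K$.

Since $A\cap F=\varnothing$, the closed sets
\begin{equation}\label{list}
X\setminus V,\qquad U_i\quad(i\ge1),\qquad X\setminus G_m\quad(m\ge1)
\end{equation}
cover $X$. By Baire's theorem, one of them contains $W\cap K$ for some open set $W$ that meets $K$. It then contains almost all of $W\cap A$, a set of positive measure. As $X\setminus V$ and the $U_i$ are disjoint from $A$, it must be $X\setminus G_m$ for some $m$. Hence
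\[\mu(W\cap A)>0\qquad\text{and}\qquad\mu(W\cap A\cap G_m)=0.\]

For $N\ge1$, consider the open set $W_N=(W\cap V)\setminus(U_1\cup\dots\cup U_N)$. We have $W_N\setminus\bigcup_{i>N}U_i=W\cap A$, so the sets $U_i$, $i>N$, cover almost all of $W_N\cap G_m$. Lemma \ref{one} gives
\[0<\mu(W\cap A)\le\mu(W_N)\le c\sum_{i>N}d_i^t.\]
The right-hand side tends to $0$ as $N\to\infty$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The set $F$ is a $G_\delta$. If $t>s$ and $y\in E_n$, then $\int_{E_n}\rho(x,y)^{-t}\,d\mu(x)\ge C^{-1}r^{s-t}$ for all small $r$, so $I_t(\mu,E_n)=\infty$. Thus $\lambda\le s$. Every $t\in(0,\lambda)$ satisfies \eqref{energy} for some $M$, because $I_t(\mu,E_n)\le\Delta^{u-t}I_u(\mu,E_n)$ for $u>t$.

Fix such a $t$ and a cube $Q$. Let $\{Q_i\}$ be a cover of $F\cap Q$ by cubes with $\sum_i\mu(Q_i)^{t/s}<\infty$. By Lemma \ref{cubes}, $\sum_i(\diam\overline{Q_i})^t<\infty$. Apply Theorem \ref{cover} with $V$ the interior of $Q$ and $U_i=\overline{Q_i}$. Since cubes have null boundaries, we obtain $\mu(Q)\le\sum_i\mu(Q_i)$. As $t/s\le1$, it follows that $\mu(Q)^{t/s}\le\sum_i\mu(Q_i)^{t/s}$. Consequently
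\[\mu(Q)^{t/s}\le\M^t(F\cap Q)\le\M^t(Q)\le\mu(Q)^{t/s},\]
and $F\in\G^\lambda(X)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{haus}]
Suppose that $\mathcal H^t(V\cap F)<L<\infty$. For every $\delta>0$ we can cover $V\cap F$ by closed sets $U_i$ with $d_i\le\delta$ and $\sum_id_i^t\le L$. By Theorem \ref{cover},
\[\mu(V)\le C\sum_id_i^s\le CL\delta^{s-t}.\]
Letting $\delta\to0$ contradicts $\mu(V)>0$. The dimension bound follows because \eqref{energy} holds for every $t\in(0,\lambda)$.
\end{proof}

\section{Applications}

The two results below are known. They show what else the same argument gives.

\subsection{Limsup sets generated by balls}

We recover the Mass Transference Principle \cite{bv} for power functions, together with its large intersection form \cite[Corollary 1.2]{hly}.

\begin{thm}
Let $0<t<s$, and let $r_n>0$ tend to $0$. If $\mu\big(\limsup_nB(x_n,r_n^{t/s})\big)=1$, then $\limsup_nB(x_n,r_n)$ belongs to $\G^t(X)$ and has infinite $\mathcal H^t$-measure in every nonempty open set.
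\end{thm}

\begin{proof}
We may assume that $r_n\le\min\{1,\Delta\}$. Take $E_n=B(x_n,r_n)$ and $B_n=B(x_n,r_n^{t/s})$. For $y\in E_n$, a decomposition into annuli gives
\[\int_{E_n}\rho(x,y)^{-t}\,d\mu(x)\le\sum_{j\ge0}(2^{-j}r_n)^{-t}\mu\big(B(y,2^{1-j}r_n)\big)\le C_tr_n^{s-t},\]
where $C_t$ does not depend on $n$ or $y$. Hence
\[I_t(\mu,E_n)\mu(B_n)\le CC_tr_n^s\mu(E_n)\le C^2C_t\mu(E_n)^2.\]
This is \eqref{energy}, so Theorem \ref{main} and Corollary \ref{haus} apply.
\end{proof}

\subsection{Countable intersections}

For the limsup sets considered here, stability under intersections needs no separate theory.

\begin{thm}
Let $F_1,F_2,\dots$ be limsup sets as in Theorem \ref{main}, with indices $\lambda_1,\lambda_2,\dots$, and let $\lambda=\inf_j\lambda_j$. Then $\bigcap_jF_j\in\G^\lambda(X)$.
\end{thm}

\begin{proof}
Let $0<t<\lambda$, and let $G_{j,m}$ be the open sets associated with $F_j$ as in Section 3. In the proof of Theorem \ref{cover}, include all the sets $X\setminus G_{j,m}$ in the list \eqref{list}. Baire's theorem selects one pair $(j,m)$, and Lemma \ref{one} for that $j$ gives the same contradiction. So Theorem \ref{cover} holds for the $G_\delta$ set $\bigcap_jF_j$, and the proof of Theorem \ref{main} applies unchanged.
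\end{proof}

\end{document}
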